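\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,empheq}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Dr}{\mathscr{D}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\vi}{\mathrm{i}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ovl}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
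\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newenvironment{proof*}{\noindent{\bf Proof.}}{\qed\medskip}
\newenvironment{vproof}[1]{\noindent{\bf Proof #1}}{\qed\medskip}

\title{Finite time extinction in every dimension for the Schr\"odinger equation with saturated or sublinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a damping term $a|u|^{-(1-m)}u,$ $0\le m<1,$ which includes the saturated term $\vi\mu u/|u|.$ We prove that in $\R^N,$ for every $N\ge1,$ every solution with initial datum in $L^2$ vanishes after a finite time. This time is bounded in terms of the mass, with the exponent given by scaling. Rough potentials are allowed and, if $m=0,$ so is a forcing term whose $L^\infty$-norm is eventually less than $\mu.$ We also obtain extinction in every dimension on rectangular tori, for data of any positive Sobolev regularity, and in boxes. In a ball, on the contrary, some solutions never vanish. The main tool is a Calder\'on--Zygmund decomposition within the class of free Schr\"odinger waves. Its proof uses decoupling, bilinear restriction, and the Nikodym maximal theorem which follows from OpenAI's recent preprint on local smoothing. For $m>\frac{N-4}{N+4},$ the result in $\R^N$ does not depend on that preprint.
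\end{abstract}

\tableofcontents

\section{Introduction}
\label{introduction}

This paper is concerned with the extinction in finite time of the solutions to
\begin{empheq}[left=\empheqlbrace]{align}
\label{nls}
\vi\frac{\partial u}{\partial t}+\Delta u+V(x)u+a|u|^{-(1-m)}u=f(t,x), & \text{ in } (0,\infty)\times\Omega, \\
\label{nlsb}
u_{|\partial\Omega}=0, & \text{ on } (0,\infty)\times\partial\Omega, \\
\label{u0}
u(0)=u_0, & \text{ in } \Omega,
\end{empheq}
where $\Omega\subseteq\R^N$ is open, $0\le m<1,$ $\Im(a)>0$ and $u_0\in L^2(\Omega).$ For $m=0$ and $a=\vi\mu,$ this is the saturated equation of B\'egout and D\'iaz~\cite{BD24}, in which the damping is a bang-bang feedback.

If $f=0$ and the Laplacian is removed, the solution vanishes at each point $x$ after a time proportional to $|u_0(x)|^{1-m}.$ Extinction then occurs only for bounded data. The Schr\"odinger flow does not preserve boundedness and has no comparison principle, so it is not clear for which data and in which dimensions extinction should hold for \eqref{nls}. The first positive answer is due to Carles and Gallo~\cite{CG}. The table below compares the earlier results, valid under the conditions on $a,$ $V$ and $f$ given in the references, with those of this paper.

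\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Domain & $m$ & Finite time extinction for & Ref. \\
\hline
compact manifold & $[0,1)$ & $N=1$ ($H^1$ data), $N\le3$ ($H^2$ data) & \cite{CG} \\
\hline
$|\Omega|<\infty$ & $[0,1)$ & $N=1$ ($H^1$ data), $N\le3$ ($H^2$ data) & \cite{BD20,BD22,BD23} \\
\hline
$\R^N,$ any $\Omega$ & $(0,1)$ & $N=1$ ($H^1$ data), $N\le3$ ($H^2$-solutions) & \cite{B20,BD22} \\
\hline
any $\Omega$ & $0$ & $N=1$ (strong solutions) & \cite{BD24} \\
\hline\hline
$\R^N,$ half-space & $[0,1)$ & all $N$ ($L^2$ data) & Here \\
\hline
rectangular torus & $[0,1)$ & all $N$ ($H^s$ data, $s>0$) & Here \\
\hline
box & $[0,1)$ & all $N$ (solutions bounded in $H^1_0$) & Here \\
\hline
\end{tabular}
\end{center}

Carles and Ozawa~\cite{CO} treat harmonic potentials and additional nonlinearities for $N\le2.$ None of these works gives extinction for $N\ge4,$ or for general $L^2$ data in any dimension. They all insert a Gagliardo-Nirenberg or Nash inequality into the mass identity, which for $f=0$ reads
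\begin{gather}
\label{massid}
\frac12\frac{\d}{\d t}\|u(t)\|_{L^2}^2+\Im(a)\|u(t)\|_{L^{m+1}}^{m+1}=0.
\end{gather}
This requires a bound in $H^s$ with $s>\frac N2,$ and such bounds are only available for $s\le2.$ For the saturated equation in $\R^N,$ the method gives exponential decay if $N=2$ and polynomial decay if $N\ge3$ (\cite[Theorem~3.2]{BD24}). Recently, B\'egout and D\'iaz~\cite{BD26} obtained extinction for all $N$ and all $L^2$ data for the complex Ginzburg--Landau equation, in a time of order
\begin{gather}
\label{time}
\|u_0\|_{L^2}^\frac{4(1-m)}{N(1-m)+4}.
\end{gather}
Their proof uses the parabolic dissipation, and their constant blows up in the Schr\"odinger limit.

We prove that the bound \eqref{time} holds for the Schr\"odinger equation itself in $\R^N,$ with dispersion playing the role of diffusion. The geometry now matters. In a ball, extinction fails for some $L^2$ data as soon as $N\ge2,$ and for some strong solutions of the saturated equation if $N\ge9.$

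Here is the idea. If the mass decays slowly then, by \eqref{massid}, $u$ is small in $L^{m+1},$ so its mass is concentrated on a small set. By the Strichartz inequality, a free wave cannot remain concentrated. It would therefore suffice to show that $u$ stays close to a free wave. The difficulty is that the absorption rate $|u|^{-(1-m)}$ is huge outside the small set, and a strong absorption may act as a reflecting wall, which confines the wave and dissipates almost nothing. In analytic terms, \eqref{massid} controls the nonlinearity in $L^{(m+1)/m},$ which is not a dual Strichartz space.

We get around this by decomposing the test function. Theorem~\ref{thmCZ} splits any free wave into two \emph{free waves}. The first has a controlled $L^1$-norm, so it hardly feels the nonlinearity. The second is small in $L^\infty$ up to a small error in $L^2,$ so it is almost orthogonal to a concentrated function. Using this at every dyadic time scale, we find that a time average of $e^{-\vi t\Delta}u(t)$ is close to its initial value, which is enough. Neither regularity of $u$ nor monotonicity of the nonlinearity is used.

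The decomposition relies on the decoupling theorem of Bourgain and Demeter~\cite{BoD}, on the bilinear restriction theorem of Tao~\cite{Tao03} and, in its sharp form, on the Nikodym maximal theorem. The last one is known in all dimensions only through the recent preprint of OpenAI~\cite{OAI}. Remark~\ref{rmkdep} says which statements depend on it.

Section~\ref{secsol} recalls the notion of solution and isolates the two properties that we use. The extinction theorems are stated in Section~\ref{finite}, and the counter-example in the ball is given in Section~\ref{secball}. Section~\ref{secharm} contains the tools from Harmonic Analysis and the statement of the decomposition, which is proved in Section~\ref{proofCZ}. The results of Section~\ref{finite} are proved in Section~\ref{proofext}.

We close with some notation. Functions are complex-valued, $(u,v)=\int u\ovl v\,\d x,$ $t_+=\max\{t,0\}$ and $\jb x=1+|x|.$ The conjugate of an exponent $q$ is $q',$ and $|E|$ is the Lebesgue measure of $E.$ We write $S\phi(t,x)=(e^{\vi t\Delta}\phi)(x),$ $Q_\tau=(0,\tau)\times\R^N$ and $Q=Q_1.$ A \textit{box} is a product of $N$ bounded open intervals, and a \textit{torus} is $\T=\R^N/\Gamma$ with $\Gamma=\ell_1\Z\times\dots\times\ell_N\Z,$ $\ell_j>0.$ Throughout,
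\begin{gather*}
p=2+\frac4N,\qquad q=m+1,\qquad \beta=\frac2q-1=\frac{1-m}{1+m},\\
n=\frac{N(1-m)}4,\qquad d=\frac{1+n}{1-m}=\frac1{1-m}+\frac N4.
\end{gather*}
The letters $C$ and $c$ denote positive constants whose values may vary.

\section{Weak solutions and damped waves}
\label{secsol}

Let $p_V=2$ if $N=1,$ $p_V\in(2,\infty)$ if $N=2,$ and $p_V=N$ if $N\ge3.$

\begin{assum}
\label{ass}
We have $0\le m<1,$ $\Im(a)>0,$ $2\sqrt m\,\Im(a)\ge(1-m)|\Re(a)|,$
\begin{gather*}
V=V_1+V_2\in L^\infty(\Omega;\R)+L^{p_V}(\Omega;\R) \quad\text{and}\quad f\in L^1_\loc\big([0,\infty);L^2(\Omega)\big).
\end{gather*}
There is a $T_0\ge0$ such that
\begin{gather*}
\nu:=\Im(a)-\|f\|_{L^\infty((T_0,\infty)\times\Omega)}>0,
\end{gather*}
and if $m>0$ then $f=0$ on $(T_0,\infty)\times\Omega.$
\end{assum}

We use the weak solutions of B\'egout and D\'iaz. They are the limits in $C([0,T];L^2(\Omega)),$ for all $T>0,$ of $H^1_0$-solutions whose right-hand sides converge to $f$ in $L^1(0,T;L^2(\Omega)).$ If $m=0$ then $u/|u|$ stands for a function of modulus at most $1$ which is equal to $u/|u|$ where $u\neq0.$ The following result is taken from \cite[Propositions~2.4, 2.6 and Theorem~2.7]{BD24} for $m=0,$ and from \cite{BD22,BD23} for $m>0.$ It does not use the last sentence of Assumption~\ref{ass}.

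\begin{thm}[\textbf{Weak solutions}]
\label{thmweak}
Under Assumption~$\ref{ass},$ each $u_0\in L^2(\Omega)$ gives a unique weak solution $u.$ It satisfies \eqref{nls} in the sense of distributions and, for $t\ge s\ge0,$
\begin{gather}
\label{L2+}
\frac12\|u(t)\|_{L^2}^2+\Im(a)\int_s^t\|u\|_{L^q}^q\le\frac12\|u(s)\|_{L^2}^2+\Im\int_s^t(f,u).
\end{gather}
If $\wt u$ is a weak solution with right-hand side $\wt f$ then
\begin{gather}
\label{contr}
\|u(t)-\wt u(t)\|_{L^2}\le\|u(s)-\wt u(s)\|_{L^2}+\int_s^t\|f-\wt f\|_{L^2}.
\end{gather}
\end{thm}

Our argument applies to the following larger class of functions.

\begin{defi}
\label{defdw}
Let $\Omega$ be $\R^N$ or a torus, let $0\le m<1$ and $\nu,\Lambda>0,$ and let $V=V_1+V_2$ with $V_1\in L^\infty((0,\infty)\times\Omega)$ and $V_2\in L^\infty(0,\infty;L^{p_V}(\Omega)).$ A function $u\in C([0,\infty);L^2(\Omega))$ is a \textit{damped wave} if, for some measurable $F,$
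\begin{gather}
\label{dw1}
\vi u_t+\Delta u+Vu=F \text{ in } \Dr'\big((0,\infty)\times\Omega\big),\qquad |F|\le\Lambda|u|^m, \\
\label{dw2}
\frac12\|u(t)\|_{L^2}^2+\nu\int_s^t\|u\|_{L^q}^q\le\frac12\|u(s)\|_{L^2}^2,\quad\text{for all } t\ge s\ge0.
\end{gather}
If $m=0,$ the inequality in \eqref{dw1} means that $|F|\le\Lambda.$ We set
\begin{gather*}
[V]=\|V_1\|_{L^\infty}+\|V_2\|_{L^\infty_tL^{p_V}_x}^\frac{2p_V}{2p_V-N}.
\end{gather*}
\end{defi}

\begin{prop}
\label{propdw}
Let Assumption~$\ref{ass}$ hold, let $u$ be a weak solution, and let $\Lambda=2|a|.$
\begin{enumerate}
\item If $\Omega=\R^N$ then $u(T_0+\cdot)$ is a damped wave.
\item If $\Omega$ is a half-space then the odd extension of $u(T_0+\cdot)$ is a damped wave on $\R^N.$
\item If $\Omega$ is a box and $u\in L^\infty(T_0,\infty;H^1_0(\Omega))$ then the odd periodic extension of $u(T_0+\cdot)$ is a damped wave on a torus, and it is bounded in $H^1.$
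\end{enumerate}
\end{prop}

\begin{proof*}
Take $F=f-a|u|^{-(1-m)}u.$ For times larger than $T_0$ we have $|F|\le2|a||u|^m,$ and \eqref{L2+} gives \eqref{dw2}. In the last two cases, extend $V$ evenly and $u,F$ oddly. If $u$ takes values in $H^1_0(\Omega)$ then its extension takes values in $H^1.$ The weak formulation of the extended equation involves only the odd part of the test function, whose restriction to $\Omega$ belongs to $H^1_0(\Omega)\cap L^1(\Omega).$ So the extended equation holds. In a half-space, we apply this to the approximating $H^1_0$-solutions and pass to the limit in $\Dr'.$
\end{proof*}

\section{Finite time extinction}
\label{finite}

\subsection*{Weak solutions in the whole space}

\begin{thm}[\textbf{Extinction for all $L^2$ data in every dimension}]
\label{thmmain}
Let $N\ge1,$ let $\Omega$ be $\R^N$ or a half-space, and let Assumption~$\ref{ass}$ hold. Let $u_0\in L^2(\Omega)$ and let $u$ be the weak solution to \eqref{nls}--\eqref{u0}.
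\begin{enumerate}
\item
\label{thmmain1}
There exists $C=C(N,m,p_V)$ such that $u(t)=0$ for all $t\ge T_\star,$ where
\begin{gather}
\label{T*}
T_\star=T_0+\frac C\nu\left(|a|^\frac n{1+n}\|u(T_0)\|_{L^2}^\frac{4(1-m)}{N(1-m)+4}+[V]^n\|u(T_0)\|_{L^2}^{1-m}\right).
\end{gather}
\item
\label{thmmain2}
There exists $\eps_\star=\eps_\star(N,m,p_V,a)>0$ such that if $[V]T_0\le1,$
\begin{gather*}
\|u_0\|_{L^2}\le\eps_\star T_0^d \quad\text{and}\quad \|f(t)\|_{L^2}\le\eps_\star(T_0-t)_+^{d-1} \text{ for a.e. } t>0,
\end{gather*}
then $u(t)=0$ for all $t\ge T_0.$
\end{enumerate}
\end{thm}

This is a consequence of the following result.

\begin{thm}[\textbf{Extinction of damped waves}]
\label{thmdw}
Let $N\ge1$ and $0\le m<1.$ There exists $C=C(N,m,p_V)$ such that any damped wave $u$ on $\R^N$ satisfies $u(t)=0$ for all
\begin{gather*}
t\ge\frac C\nu\left(\Lambda^\frac n{1+n}\|u(0)\|_{L^2}^\frac1d+[V]^n\|u(0)\|_{L^2}^{1-m}\right).
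\end{gather*}
\end{thm}

\begin{rmk}
\label{rmkmain}
We add two observations.
\begin{enumerate}
\item
The first exponent in \eqref{T*}, which is $\frac1d,$ is optimal. If $V=0$ and $f=0,$ the map $u\mapsto\rho^{-\frac2{1-m}}u(\rho^2t,\rho x)$ preserves the equation. It multiplies the initial norm by $\rho^{-2d}$ and the extinction time by $\rho^{-2}.$ So the supremum of the extinction times over $\|u_0\|_{L^2}\le R$ is exactly $cR^{1/d},$ and the theorem says that $c$ is finite.
\item
Theorem~\ref{thmdw} needs no uniqueness theory. With $f=0,$ it applies to every distributional solution $u\in C([0,\infty);L^2(\R^N))$ of \eqref{nls} which satisfies \eqref{L2+}, for any $a$ with $\Im(a)>0.$ Since $V$ may depend on time, one may also add a term $b|u|^{2\gamma}u$ to \eqref{nls}, with $b\in\R,$ $\gamma>0$ and $(N-2)\gamma\le1,$ if the solution is moreover bounded in $H^1(\R^N).$ Indeed, $|u|^{2\gamma}$ is then bounded in $L^\infty+L^{p_V}.$
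\end{enumerate}
\end{rmk}

\subsection*{Tori and boxes}

\begin{thm}[\textbf{Extinction on tori}]
\label{thmtorus}
Let $N\ge1,$ $0\le m<1,$ and let $u$ be a damped wave on a torus $\T,$ with $V$ bounded. If $\sup_{t\ge0}\|u(t)\|_{H^s(\T)}<\infty$ for some $s>0,$ then $u$ vanishes after a finite time.
\end{thm}

Consider \eqref{nls} on $\T$ with $a=\vi\mu,$ $\mu>0,$ $V=0$ and $f=0.$ Carles and Gallo~\cite{CG} show that $H^1$ data give unique solutions, which are bounded in $H^1$ and satisfy \eqref{massid}, and that the flow is a contraction for the $L^2$-norm. The flow therefore extends by continuity to $L^2(\T).$

\begin{cor}
\label{cortorus}
Let $N\ge1$ and $0\le m<1.$
\begin{enumerate}
\item For this flow, every solution with $u_0\in H^s(\T),$ $s>0,$ vanishes after a finite time.
\item Let $\Omega$ be a box and let Assumption~$\ref{ass}$ hold with $V\in L^\infty(\Omega).$ Then every weak solution which belongs to $L^\infty(T_0,\infty;H^1_0(\Omega))$ vanishes after a finite time.
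\end{enumerate}
\end{cor}

By \cite[Theorem~2.9]{BD24}, the second statement applies to the strong solutions built there as soon as $f\in W^{1,1}(0,\infty;L^2(\Omega)).$ We do not know whether $s=0$ is allowed in the first one.

\begin{rmk}
\label{rmkdep}
The preprint \cite{OAI} enters only through Theorem~\ref{thmN} below, which is used once, in Step~3 of Section~\ref{proofCZ}. If
\begin{gather}
\label{range}
m>\frac{N-4}{N+4},
\end{gather}
our proofs of Theorems~\ref{thmmain} and \ref{thmdw} do not need that step. This range contains all $m\in[0,1)$ when $N\le3,$ and an interval of values of $m$ in every dimension. The other cases of these two theorems, as well as Theorem~\ref{thmtorus} and its corollary, use Theorem~\ref{thmN}.
\end{rmk}

\section{On the failure of extinction in a ball}
\label{secball}

The results of Section~\ref{finite} do not extend to all domains, even smooth and convex ones. Whispering gallery modes remain concentrated for all time, and the damping acts weakly on them.

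\begin{prop}
\label{propball}
Let $\Omega$ be the unit ball of $\R^N,$ $N\ge2,$ and let Assumption~$\ref{ass}$ hold with $V=0$ and $f=0.$ There exists $u_0,$ belonging to $D\big((-\Delta)^{s/2}\big)$ for all $0\le s<(1-m)\frac{3N-2}{12},$ whose weak solution satisfies $u(t)\neq0$ for all $t\ge0.$ In particular, if $m=0$ and $N\ge9$ then $u_0\in H^2(\Omega)\cap H^1_0(\Omega).$
\end{prop}

\begin{proof*}
For $k\ge2,$ consider the Dirichlet eigenfunction $e_k(ry)=R_k(r)Y_k(y),$ $|y|=1,$ where $Y_k$ is a multiple of $(y_1+\vi y_2)^k,$ $R_k$ is a multiple of $r^{1-N/2}J_{k+N/2-1}(j_kr),$ and $j_k$ is the first positive zero of this Bessel function. We normalize $Y_k$ and $e_k$ in $L^2.$ The eigenvalue is $j_k^2,$ and $j_k=k+O(k^{1/3})$ (Watson~\cite[Chapter~XV]{Wat}). The angular part of the gradient gives $j_k^2\ge k^2\int_\Omega|x|^{-2}|e_k|^2.$ Since $r^{-2}-1\ge1-r,$ we get
\begin{gather*}
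\int_0^1\big(1-r+k^{-\frac23}\big)|R_k|^2r^{N-1}\d r\le Ck^{-\frac23}.
\end{gather*}
By the Cauchy-Schwarz inequality, $\int_0^1|R_k|r^{N-1}\d r\le Ck^{-1/3}(\log k)^{1/2}.$ The integral of $(y_1^2+y_2^2)^b$ over the sphere is comparable to $b^{-(N-2)/2}$ for $b\ge1,$ so $\|Y_k\|_{L^1}\le Ck^{-(N-2)/4}.$ Hence,
\begin{gather}
\label{ek}
\|e_k\|_{L^1(\Omega)}\le Ck^{-\frac{3N-2}{12}}(\log k)^\frac12.
\end{gather}
Let $u$ be any weak solution. We test the equations of the approximating $H^1_0$-solutions with $e^{-\vi j_k^2t}e_k,$ apply H\"older's inequality and pass to the limit. As $\|u(t)\|_{L^2}\le\|u_0\|_{L^2},$ this gives
\begin{gather*}
\big|e^{\vi j_k^2t}(u(t),e_k)-(u_0,e_k)\big|\le|a|\,t\,\|u_0\|_{L^2}^m\|e_k\|_{L^\frac2{2-m}}\le|a|\,t\,\|u_0\|_{L^2}^m\|e_k\|_{L^1}^{1-m}.
\end{gather*}
Thus, if $u(t)=0$ for some $t$ then the sequence $|(u_0,e_k)|/\|e_k\|_{L^1}^{1-m}$ is bounded. Since the $e_k$ are orthonormal, this is false for $u_0=\sum_{l\ge1}l\,\|e_{2^l}\|_{L^1}^{1-m}e_{2^l},$ which has the stated regularity by \eqref{ek}.
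\end{proof*}

\section{Some results of Harmonic Analysis}
\label{secharm}

Besides the Strichartz estimates (Keel and Tao~\cite{KT}), we use three results. The first two are stated in the form obtained after a Galilean transformation and a parabolic scaling.

\begin{thm}[\textbf{Decoupling}, {\cite[Theorems~1.1 and 2.4]{BoD}}]
\label{thmD}
Let $\eps>0$ and $K\ge1.$ Let $\ell\ge2$ be an integer, and divide a cube of $\R^N$ of side $\ell^2$ into cubes $\theta$ of side $\ell.$ Let $w_\theta$ be Schwartz functions on $\R^{1+N}$ with Fourier supports in $\big\{(\varsigma,\xi);\ \mathrm{dist}(\xi,\theta)\le K,\ |\varsigma+|\xi|^2|\le K\ell^2\big\}.$ Then,
\begin{gather*}
\Big\|\sum_\theta w_\theta\Big\|_{L^p(\R^{1+N})}\le C(N,K,\eps)\,\ell^\eps\Big(\sum_\theta\|w_\theta\|_{L^p(\R^{1+N})}^2\Big)^\frac12.
\end{gather*}
Moreover, on a torus,
\begin{gather}
\label{strT}
\|e^{\vi t\Delta}\phi\|_{L^p((0,1)\times\T)}\le C(\T,\eps)\|\phi\|_{H^\eps(\T)}.
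\end{gather}
\end{thm}

\begin{thm}[\textbf{Bilinear restriction}, \cite{Tao03}]
\label{thmB}
Let $\frac{N+3}{N+1}<r<\frac{N+2}N$ and $\gamma=\frac{N+2}r-N>0.$ If the Fourier supports of $\phi_1,\phi_2\in L^2(\R^N)$ lie in a common cube of side $5L$ and are at distance at least $\frac L2,$ then
\begin{gather*}
\|S\phi_1\,S\phi_2\|_{L^r(\R^{1+N})}\le C(N,r)L^{-\gamma}\|\phi_1\|_{L^2}\|\phi_2\|_{L^2}.
\end{gather*}
\end{thm}

\begin{thm}[\textbf{Nikodym maximal theorem}, \cite{OAI} and \cite{Tao99}]
\label{thmN}
For $0<\rho<1,$ let $\mathcal N_\rho\Psi(z)$ be the supremum of the averages of $|\Psi|$ over the cylinders of $\R^{N+1}$ of length $1$ and radius $\rho$ which contain $z.$ Then for any $\eps>0,$
\begin{gather*}
\|\mathcal N_\rho\Psi\|_{L^{N+1}(\R^{N+1})}\le C(N,\eps)\rho^{-\eps}\|\Psi\|_{L^{N+1}(\R^{N+1})}.
\end{gather*}
\end{thm}

The preprint \cite{OAI} proves Sogge's local smoothing conjecture for the Euclidean wave equation in every dimension; see Wang~\cite{XW} for an exposition. That conjecture is known to imply, in turn, the Bochner--Riesz, restriction and Kakeya maximal conjectures, and the last one is equivalent to Theorem~\ref{thmN}. See Tao~\cite{Tao99} and Mattila~\cite[Chapter~22]{Mat}.

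We now state the decomposition. A function $w$ of norm $1$ in $L^2$ is the sum of a function of $L^1$-norm at most $\sigma^{-1}$ and of a function bounded by $\sigma$: it suffices to cut $w$ at the height $\sigma.$ We show that, up to small losses, the same can be done without leaving the space of free waves.

\begin{defi}
\label{defadm}
A number $\alpha>0$ is \textit{admissible} if there exist $C,\delta>0,$ depending only on $N$ and $\alpha,$ with the following property. For any $\sigma\in(0,1]$ and any $\phi$ with $\|\phi\|_{L^2(\R^N)}\le1,$ there is a Schwartz function $g$ such that $\|g\|_{L^2}\le1$ and
\begin{gather}
\label{CZ1}
\|Sg\|_{L^1(Q)}\le C\sigma^{-1-\alpha}, \\
\label{CZ2}
\big\|\big(|S(\phi-g)|-\sigma\big)_+\big\|_{L^2(Q)}\le C\sigma^\delta.
\end{gather}
\end{defi}

\begin{thm}[\textbf{Calder\'on--Zygmund decomposition of free waves}]
\label{thmCZ}
Every $\alpha>0$ is admissible. For $\alpha>1,$ the proof does not use Theorem~$\ref{thmN}.$
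\end{thm}

It is essential for $L^2$ data that no bound on the frequencies of $\phi$ appears in this statement.

The proof uses wave packets. Fix a real $\psi\in\Dr((-1,1)^N)$ with $\sum_{k\in\Z^N}\psi(\xi-k)^2=1.$ For $P=(k,l)\in\Z^N\times\Z^N,$ and with the unitary Fourier transform, let
\begin{gather*}
\widehat{\vphi_P}(\xi)=(2\pi)^{-\frac N2}e^{-\vi l\cdot\xi}\psi(\xi-k),\qquad x_P(t)=l+2tk.
\end{gather*}
By Parseval's identity, any $\phi\in L^2$ is equal to $\sum c_P\vphi_P,$ where $c_P=(\phi,\vphi_P)$ and $\sum|c_P|^2=\|\phi\|_{L^2}^2.$ By duality, for arbitrary coefficients,
\begin{gather}
\label{bessel}
\Big\|\sum c_P\vphi_P\Big\|_{L^2}^2\le\sum|c_P|^2.
\end{gather}
We have $|S\vphi_P(t,x)|=|S\vphi_{(0,0)}(t,x-x_P(t))|,$ and integrations by parts give, for any integer $J\ge0,$
\begin{gather}
\label{decay}
|S\vphi_P(t,x)|\le C(N,J)\jb t^J\jb{x-x_P(t)}^{-J}.
\end{gather}
The \textit{cell} of $j\in\Z^N$ is $j+[0,1)^N.$ Dyadic cubes are half-open, and for such a cube $\omega$ we write $P\in\omega$ if $k\in\omega.$ Given a finitely supported family $(c_P),$ we define its mass and its density in $\omega$ by
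\begin{gather*}
M_\omega=\sum_{P\in\omega}|c_P|^2,\qquad D_\omega(t,x)=\sum_{P\in\omega}|c_P|^2\jb{x-x_P(t)}^{-N-1}.
\end{gather*}
They satisfy
\begin{gather}
\label{Dprop}
\int_{\R^N}D_\omega(t,x)\,\d x\le CM_\omega,\qquad D_\omega(t,x)\le\jb{x-y}^{N+1}D_\omega(t,y).
\end{gather}

\begin{lem}
\label{lemcell}
Let $t\in[0,1]$ and $j\in\Z^N,$ and let $w=\sum c_PS\vphi_P(t)$ be a finite sum in which every $x_P(t)$ belongs to the cell of $j.$ Then,
\begin{gather*}
\|w\|_{L^1(\R^N)}^2\le C\int_{\R^N}\jb{x-j}^{N+1}|w|^2\d x\le C\sum|c_P|^2.
\end{gather*}
\end{lem}

\begin{proof*}
The first estimate is the Cauchy-Schwarz inequality. The functions $(1+|x-j|^2)^NS\vphi_P(t)$ are bounded in $L^2$ by \eqref{decay}, and their Fourier supports lie in $k+(-1,1)^N.$ Each $k$ occurs at most once, because $k$ and the cell determine $l.$ These supports thus have bounded overlap, and Plancherel's Theorem gives the second estimate.
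\end{proof*}

The next lemma is a weighted form of the refined decoupling theorem of Guth, Iosevich, Ou and Wang~\cite[Theorem~4.2]{GIOW}. We include a proof of the form that we need, following their induction on scales.

\begin{lem}
\label{lemRD}
Let $\omega$ be a dyadic cube of side $\lambda=2^{2^J},$ where $J\ge1$ is an integer, and let $w=\sum_{P\in\omega}c_PS\vphi_P$ be a finite sum with $M_\omega>0.$ Then for any $\eps>0,$
\begin{gather*}
\iint_Q|w|^pD_\omega^{-\frac2N}\le C(N,\eps)\lambda^\eps M_\omega.
\end{gather*}
\end{lem}

\begin{proof*}
Fix Schwartz functions $\zeta_0$ on $\R$ and $\zeta$ on $\R^{1+N},$ with compact Fourier supports, such that $|\zeta_0|\ge1$ on $[0,1]$ and $|\zeta|\ge1$ on $[-1,1]^{1+N}.$ For a dyadic cube $\tau\subset\omega,$ set
\begin{gather*}
w_\tau=\zeta_0(t)\sum_{P\in\tau}c_PS\vphi_P,\qquad I(\tau)=\iint_{\R^{1+N}}|w_\tau|^pD_\tau^{-\frac2N}.
\end{gather*}
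Cubes of mass zero are omitted. Let $\tau$ have side $\ell^2,$ where $\ell\ge2$ is a power of $2,$ and let $\theta$ run over its dyadic subcubes of side $\ell.$ We claim that
\begin{gather}
\label{rec}
I(\tau)\le C(N,\eps)\,\ell^\eps\sum_\theta I(\theta).
\end{gather}
Let $k_0$ be a corner of $\tau$ and let $\Theta(t,x)=(\ell^2t,x-2tk_0).$ Since $|k-k_0|\le C\ell^2$ on $\tau,$ the quantity $x-x_P(t),$ $P\in\tau,$ varies by at most $C|\Theta(z-z')|$ between two points $z,z'\in\R^{1+N}.$ Hence,
\begin{gather}
\label{slow}
D_\theta(z)\le C\jb{\Theta(z-z')}^{N+1}D_\theta(z'),
\end{gather}
and the same holds for $D_\tau=\sum_\theta D_\theta.$ Tile $\R^{1+N}$ by the sets $E=z_E+\Theta^{-1}([0,1)^{1+N}),$ where $\Theta z_E\in\Z^{1+N},$ and let $\zeta_E(z)=\zeta(\Theta(z-z_E)).$ On the Fourier support of $\zeta_E$ we have $|\xi|\le C$ and $|\varsigma+2k_0\cdot\xi|\le C\ell^2.$ On that of $w_\theta$ we have $\mathrm{dist}(\xi,\theta)\le C$ and $|\varsigma+|\xi|^2|\le C.$ Therefore, Theorem~\ref{thmD} applies to the functions $\zeta_Ew_\theta.$ As $\frac p2-1=\frac2N,$ H\"older's inequality then gives
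\begin{gather*}
\iint_E|w_\tau|^p\le C\ell^\eps\Big(\sum_\theta\|\zeta_Ew_\theta\|_{L^p}^2\Big)^\frac p2
\le C\ell^\eps D_\tau(z_E)^\frac2N\sum_\theta D_\theta(z_E)^{-\frac2N}\|\zeta_Ew_\theta\|_{L^p}^p.
\end{gather*}
With \eqref{slow}, we deduce that
\begin{gather*}
\iint_E|w_\tau|^pD_\tau^{-\frac2N}\le C\ell^\eps\sum_\theta\iint_{\R^{1+N}}|\zeta_E|^p\jb{\Theta(z-z_E)}^\frac{2(N+1)}N|w_\theta|^pD_\theta^{-\frac2N}.
\end{gather*}
Since $\zeta$ decays rapidly, summing over $E$ proves \eqref{rec}.

We apply \eqref{rec} $J$ times, with $\ell=\lambda^{1/2},\lambda^{1/4},\dots,2.$ This gives $I(\omega)\le C^J\lambda^\eps\sum I(\theta),$ where $\theta$ now runs over the cubes of side $2.$ For these cubes, \eqref{decay} and the Cauchy-Schwarz inequality yield $|w_\theta|^2\le CD_\theta.$ So $I(\theta)\le C\iint|w_\theta|^2\le CM_\theta,$ by \eqref{bessel}. Finally, $C^J$ is a power of $\log_2\lambda,$ and $\eps$ is arbitrary.
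\end{proof*}

\section{Proof of the decomposition theorem}
\label{proofCZ}

The function $g$ will be the sum of the packets which spend a non-negligible time where the density is high. The combination of refined decoupling, an $L^2$ estimate and an incidence bound for tubes is in the spirit of Wang and Wu~\cite{WW}. Distant frequencies are separated by the Whitney decomposition of Tao, Vargas and Vega~\cite{TVV}, as in the refined Strichartz inequality of B\'egout and Vargas~\cite{BV}.

\medskip
\begin{vproof}{of Theorem~\ref{thmCZ}.}
Truncating the series $\sum c_P\vphi_P$ changes $\phi$ by at most $\sigma$ in $L^2,$ if enough terms are kept. It then changes the left-hand side of \eqref{CZ2} by at most $\sigma.$ So we may assume that $\phi=\sum c_P\vphi_P$ is a finite sum, with $\sum|c_P|^2\le1.$

Fix $r$ and $\gamma$ as in Theorem~\ref{thmB}, and let $\eps\in(0,1).$ The constants below depend only on $N$ and $\eps.$ Set
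\begin{gather*}
\kappa=\sigma^\eps,\qquad\varrho=\kappa^{N+2}\sigma^2,
\end{gather*}
and let $\lambda$ be the smallest number $2^{2^J},$ $J\ge1,$ such that $\lambda\ge\sigma^{-2/\gamma}.$ Then $\lambda\le4\sigma^{-4/\gamma},$ so we can fix $\eps'=\eps'(N,\eps)>0$ such that
\begin{gather}
\label{lam}
\lambda^{\eps'}\le C\kappa^{-\frac1N}.
\end{gather}
From now on, $\omega$ denotes a dyadic cube of side $\lambda.$ For $P\in\omega$ with $c_P\neq0,$ let
\begin{gather*}
E_P=\big\{t\in(0,1);\ D_\omega(t,x_P(t))>\varrho\big\}.
\end{gather*}
We call $P$ \textit{heavy} if $|E_P|\ge\kappa,$ and \textit{light} otherwise. We define
\begin{gather*}
g_\omega=\sum_{P\in\omega\text{ heavy}}c_P\vphi_P,\qquad H_\omega=\sum_{P\in\omega\text{ light}}c_PS\vphi_P,\qquad g=\sum_\omega g_\omega,\qquad H=\sum_\omega H_\omega.
\end{gather*}
Then $g$ is a Schwartz function, $\|g\|_{L^2}\le1$ by \eqref{bessel}, and $H=S(\phi-g).$

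\medskip\noindent
\textbf{Step~1:} Reduction of \eqref{CZ1} to a volume estimate.
\\
Let $\mathcal T_P=\{(t,x)\in Q;\ |x-x_P(t)|\le\sqrt N\},$ let $X_\omega$ be the union of the tubes $\mathcal T_P$ over the heavy $P\in\omega,$ and let $X_\omega(t)$ be its section at time $t.$ For fixed $t,$ we group the heavy packets of $\omega$ according to the cell which contains $x_P(t).$ Such a cell is contained in $X_\omega(t),$ so there are at most $|X_\omega(t)|$ groups. By Lemma~\ref{lemcell} and the Cauchy-Schwarz inequality, $\|Sg_\omega(t)\|_{L^1}\le C|X_\omega(t)|^{1/2}M_\omega^{1/2}.$ Therefore,
\begin{gather}
\label{vol}
\|Sg\|_{L^1(Q)}\le C\sum_\omega|X_\omega|^\frac12M_\omega^\frac12.
\end{gather}
Let $Z_\omega=\{(t,x)\in Q;\ D_\omega(t,x)>(1+\sqrt N)^{-N-1}\varrho\}.$ By \eqref{Dprop},
\begin{gather}
\label{Z}
|Z_\omega(t)|\le C\frac{M_\omega}\varrho,\qquad\{(t,x)\in\mathcal T_P;\ t\in E_P\}\subset Z_\omega\quad\text{for } P\in\omega.
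\end{gather}

\noindent
\textbf{Step~2:} Proof of \eqref{CZ1} for $\alpha>1.$
\\
If $P\in\omega$ is heavy, the pairs $(t,t')\in E_P\times E_P$ with $|t-t'|\ge\frac\kappa4$ form a set of measure at least $\frac{\kappa^2}2.$ Now fix $t,t'$ with $|t-t'|\ge\frac\kappa4.$ If $t,t'\in E_P$ then, by \eqref{Z}, there are at most $C(M_\omega/\varrho)^2$ possibilities for the cells containing $x_P(t)$ and $x_P(t').$ Given these cells, $2(t-t')k$ lies in a cube of side $2,$ and $k$ determines $l.$ This leaves at most $C\kappa^{-N}$ packets. Integrating in $(t,t'),$ we see that $\omega$ has at most $C\kappa^{-N-2}(M_\omega/\varrho)^2$ heavy packets, and $|X_\omega|$ obeys the same bound. Since $\sum M_\omega\le1,$ \eqref{vol} gives
\begin{gather*}
\|Sg\|_{L^1(Q)}\le C\kappa^{-\frac{N+2}2}\varrho^{-1}=C\sigma^{-2-\frac32(N+2)\eps}.
\end{gather*}
For $\alpha>1,$ this implies \eqref{CZ1} if $\eps$ is small enough.

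\medskip\noindent
\textbf{Step~3:} Proof of \eqref{CZ1} for any $\alpha>0.$
\\
Let $k_0$ be a corner of $\omega$ and let $\Phi(t,x)=\big(t,\lambda^{-1}(x-2tk_0)\big).$ For $P\in\omega,$ the set $\Phi(\mathcal T_P)$ is contained in a cylinder of length $C(N)$ and radius $\sqrt N/\lambda.$ If $P$ is heavy then, by \eqref{Z}, $\Phi(Z_\omega)$ fills a fraction at least $c\kappa$ of this cylinder. After a dilation depending only on $N,$ we may thus apply Theorem~\ref{thmN} to the indicator function of $\Phi(Z_\omega),$ whose maximal function is at least $c\kappa$ on $\Phi(X_\omega).$ As $\Phi$ is linear, Chebyshev's inequality, \eqref{lam} and \eqref{Z} give
\begin{gather*}
|X_\omega|\le C\lambda^{\eps'}\kappa^{-N-1}|Z_\omega|\le C\kappa^{-N-2}\frac{M_\omega}\varrho.
\end{gather*}
By \eqref{vol}, $\|Sg\|_{L^1(Q)}\le C\sigma^{-1-(N+2)\eps}.$ This implies \eqref{CZ1} if $(N+2)\eps\le\alpha.$

\medskip\noindent
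\textbf{Step~4:} For any $b>0$ and any $\omega,$
\begin{gather}
\label{light}
\iint_{Q\cap\{|H_\omega|>b\sigma\}}|H_\omega|^2\le C(b)\kappa^\frac1NM_\omega.
\end{gather}
Let $Y=\{(t,x)\in Q;\ D_\omega(t,x)\le\kappa\sigma^2\}.$ The density of the light packets is at most $D_\omega,$ so Lemma~\ref{lemRD} and \eqref{lam} give
\begin{gather*}
\iint_Y|H_\omega|^p\le C\lambda^{\eps'}(\kappa\sigma^2)^\frac2NM_\omega\le C\kappa^\frac1N\sigma^{p-2}M_\omega.
\end{gather*}
This bounds the contribution of $Y$ to \eqref{light}.

To treat $Q\setminus Y,$ write $H_\omega(t)=H'(t)+H''(t),$ where $H'(t)$ collects the light packets with $t\in E_P.$ By \eqref{bessel},
\begin{gather*}
\iint_Q|H'|^2\le\sum_{P\in\omega\text{ light}}|E_P||c_P|^2\le\kappa M_\omega.
\end{gather*}
Next, write $H''(t)=\sum_jH''_j(t),$ according to the cell which contains $x_P(t).$ Let $(t,x)\in Q\setminus Y$ and $t\notin E_P.$ Then $D_\omega(t,x)>\kappa^{-N-1}\varrho$ and $D_\omega(t,x_P(t))\le\varrho,$ so $\jb{x-x_P(t)}>\kappa^{-1}$ by \eqref{Dprop}. Hence only the cells with $\jb{x-j}\ge c\kappa^{-1}$ contribute to $H''(t,x).$ The sum of $\jb{x-j}^{-N-1}$ over these cells is at most $C\kappa,$ and therefore
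\begin{gather*}
|H''(t,x)|^2\le C\kappa\sum_j\jb{x-j}^{N+1}|H''_j(t,x)|^2.
\end{gather*}
By Lemma~\ref{lemcell}, $\iint_{Q\setminus Y}|H''|^2\le C\kappa M_\omega.$ This proves \eqref{light}.

\medskip\noindent
\textbf{Step~5:} Proof of \eqref{CZ2}.
\\
Two dyadic cubes of the same side are \textit{adjacent} if their closures meet. For cubes of the same side $L\ge\lambda,$ write $\tau\sim\tau'$ if they are not adjacent but their parents are. Each $\tau$ has at most $6^N$ such partners, and each non-adjacent pair $(\omega,\omega')$ has exactly one pair of ancestors $\tau\sim\tau'.$ Set $H_*=\max_\omega|H_\omega|,$ $\Sigma=\sum_\omega|H_\omega|^2,$ and
\begin{gather*}
H_\tau=\sum_{\omega\subset\tau}H_\omega,\qquad\Sigma_\tau=\sum_{\omega\subset\tau}|H_\omega|^2,\qquad
\Bi=\sum_{\tau\sim\tau'}\Big(|H_\tau H_{\tau'}|+(\Sigma_\tau\Sigma_{\tau'})^\frac12\Big).
\end{gather*}
If $\tau\sim\tau'$ have side $L,$ Theorem~\ref{thmB} and \eqref{bessel} give $\|H_\tau H_{\tau'}\|_{L^r}\le CL^{-\gamma}(M_\tau M_{\tau'})^{1/2}.$ This remains true when the $H_\omega$ are multiplied by independent random signs. By Khinchine's inequality, $(\Sigma_\tau\Sigma_{\tau'})^{1/2}$ satisfies the same bound. Summing over the pairs and over $L,$ we obtain
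\begin{gather}
\label{far}
\|\Bi\|_{L^r(Q)}\le C\lambda^{-\gamma}\le C\sigma^2.
\end{gather}
Expanding the squares and separating the adjacent pairs from the others, we have pointwise
\begin{gather*}
|H|^2\le3^N\Sigma+\Bi,\qquad\Sigma^2\le3^NH_*^2\,\Sigma+\Bi^2.
\end{gather*}
The second inequality gives $\Sigma\le3^NH_*^2+\Bi,$ and so $|H|^2\le C_0\max\{H_*^2,\Bi\},$ with $C_0=C_0(N).$ By \eqref{light} and \eqref{far},
\begin{align*}
\iint_{Q\cap\{|H|>\sigma\}}|H|^2&\le C_0\sum_\omega\iint_{Q\cap\{C_0|H_\omega|^2>\sigma^2\}}|H_\omega|^2+C_0\iint_{Q\cap\{C_0\Bi>\sigma^2\}}\Bi\\
&\le C\kappa^\frac1N+C\sigma^{2-2r}\|\Bi\|_{L^r(Q)}^r\le C\sigma^\frac\eps N.
\end{align*}
Hence \eqref{CZ2} holds with $\delta=\frac\eps{2N}.$
\end{vproof}

\section{Proofs of the finite time extinction theorems}
\label{proofext}

In this section, $\alpha$ is an admissible number such that
\begin{gather}
\label{alpha}
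\alpha\beta N<4,
\end{gather}
and $\delta$ is given by Definition~\ref{defadm}. Condition \eqref{range} says that $\beta N<4,$ so in that case we may take $\alpha>1.$ We consider the averages
\begin{gather*}
\Av_\tau u=\frac1\tau\int_0^\tau e^{-\vi t\Delta}u(t)\,\d t.
\end{gather*}
The following linear estimate rules out the reflection described in the Introduction.

\begin{prop}
\label{propfree}
Let $u\in C([0,1];L^2(\R^N))$ satisfy $\|u(t)\|_{L^2}\le1$ for all $t\in[0,1],$ and
\begin{gather*}
\vi u_t+\Delta u+(V_1+V_2)u=F+G,\text{ in }\Dr'(Q).
\end{gather*}
Assume that $\|V_1\|_{L^\infty}+\|V_2\|_{L^\infty_tL^{p_V}_x}+\|G\|_{L^\infty_tL^2_x}\le\eta$ and that, for all $\tau\in(0,1],$
\begin{gather}
\label{AB}
\|u\|_{L^q(Q_\tau)}\le A\tau^\frac1q,\qquad\|F\|_{L^{q'}(Q_\tau)}\le B\tau^\frac1{q'}.
\end{gather}
Then for any $\sigma\in(0,1],$
\begin{gather}
\label{free}
\|u(0)-\Av_1u\|_{L^2}\le C\Big(A\sigma^\beta+B\sigma^{-(1+\alpha)\beta}+\sigma^\delta+\eta\Big),
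\end{gather}
where $C=C(N,m,p_V,\alpha).$
\end{prop}

\begin{proof*}
\textbf{Step~1:} $\|\Av_{1/2}u-\Av_1u\|_{L^2}$ is bounded by the right-hand side of \eqref{free}.
\\
Set $w=\Av_{1/2}u-\Av_1u.$ For any $\phi\in L^2,$
\begin{gather}
\label{haar}
(w,\phi)=\int_0^\frac12(u,S\phi)\,\d t-\int_\frac12^1(u,S\phi)\,\d t.
\end{gather}
Let $\|\phi\|_{L^2}\le1,$ let $g$ be given by Definition~\ref{defadm}, and let $H=S(\phi-g).$ Since $\|H\|_{L^2(Q)}\le2$ and $1-\frac2{q'}=\beta,$ we have $\|\min\{|H|,\sigma\}\|_{L^{q'}(Q)}\le2\sigma^\beta.$ Writing $|H|=\min\{|H|,\sigma\}+(|H|-\sigma)_+$ and using \eqref{CZ2}, we get
\begin{gather}
\label{flat}
|(w,\phi-g)|\le\iint_Q|u||H|\le2A\sigma^\beta+C\sigma^\delta.
\end{gather}
The function $Sg$ is smooth and decays rapidly in $x$ with all its derivatives, so it may be used as a test function. Thus $y(t)=(u(t),Sg(t))$ is absolutely continuous, and $y'=\vi\int(Vu-F-G)\ovl{Sg}\,\d x,$ where $V=V_1+V_2.$ By \eqref{haar},
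\begin{gather*}
|(w,g)|\le\int_0^1|y'|\,\d t\le B\|Sg\|_{L^q(Q)}+\|VSg\|_{L^1_tL^2_x}+\eta.
\end{gather*}
Let $\frac1b=\frac12-\frac1{p_V}.$ Then $\big(\frac{2p_V}N,b\big)$ is a Strichartz pair, and H\"older's inequality gives $\|VSg\|_{L^1_tL^2_x}\le C\eta.$ Also, $\|Sg\|_{L^q(Q)}\le\|Sg\|_{L^1(Q)}^\beta\|Sg\|_{L^2(Q)}^{1-\beta}\le C\sigma^{-(1+\alpha)\beta},$ by \eqref{CZ1}. Together with \eqref{flat}, this proves the claim.

\medskip\noindent
\textbf{Step~2:} Summation over the scales.
\\
For $\tau\in(0,1],$ let $u^\tau(t,x)=\tau^{N/4}u(\tau t,\tau^{1/2}x).$ It satisfies an equation of the same form, with $F^\tau(t,x)=\tau^{1+N/4}F(\tau t,\tau^{1/2}x).$ The norms of $V_1$ and $G$ are multiplied by at most $\tau,$ and that of $V_2$ by at most $\tau^{1-N/(2p_V)}\le\tau^{1/2}.$ So $u^\tau$ satisfies the hypotheses of the proposition with $(A,B,\eta)$ replaced by
\begin{gather*}
\Big(A\tau^{-\frac{N\beta}4},\ B\tau^{1+\frac{N\beta}4},\ \eta\tau^\frac12\Big).
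\end{gather*}
Moreover, $\Av_{1/2}u^\tau-\Av_1u^\tau$ has the same $L^2$-norm as $\Av_{\tau/2}u-\Av_\tau u.$ Let $\eps>0.$ Step~1, applied to $u^\tau$ at the height $\sigma\tau^{\frac N4+\eps},$ gives
\begin{multline*}
\|\Av_{\tau/2}u-\Av_\tau u\|_{L^2}\le C\Big(A\sigma^\beta\tau^{\beta\eps}+B\sigma^{-(1+\alpha)\beta}\tau^{1-\frac{\alpha\beta N}4-(1+\alpha)\beta\eps}\\
+\sigma^\delta\tau^\frac{N\delta}4+\eta\tau^\frac12\Big).
\end{multline*}
By \eqref{alpha}, all the powers of $\tau$ are positive if $\eps$ is small. We sum over $\tau=2^{-j},$ $j\ge0.$ Since $\Av_\tau u\to u(0)$ in $L^2$ as $\tau\to0,$ we obtain \eqref{free}.
\end{proof*}

We shall also use the following form of H\"older's inequality, valid on any measure space. There exists $\vartheta=\vartheta(N,m)\in(0,1]$ such that
\begin{gather}
\label{holder}
\|vw\|_{L^1}\le\|v\|_{L^q}^\vartheta\max\{1,\|w\|_{L^p}\},\quad\text{if }\|v\|_{L^2}\le1\text{ and }\|w\|_{L^2}\le1.
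\end{gather}
Indeed, $b=\min\{p,q'\}$ satisfies $2<b\le p$ and $q\le b'<2,$ so it suffices to interpolate both factors of $\|v\|_{L^{b'}}\|w\|_{L^b}.$

\begin{cor}
\label{corsmall}
There exists $c_0=c_0(N,m,p_V)\in(0,1)$ such that if $A,B,\eta\le c_0$ in Proposition~$\ref{propfree},$ then $\|u(0)\|_{L^2}\le\frac12.$
\end{cor}

\begin{proof*}
If $\|\phi\|_{L^2}\le1$ then $\|S\phi\|_{L^p(Q)}\le C$ by the Strichartz inequality, and \eqref{holder} gives $|(\Av_1u,\phi)|\le\iint_Q|u||S\phi|\le CA^\vartheta.$ Hence $\|\Av_1u\|_{L^2}\le CA^\vartheta.$ In \eqref{free}, we fix $\alpha=\alpha(N,m),$ then $\sigma$ so that $C\sigma^\delta\le\frac14,$ and finally take $c_0$ small.
\end{proof*}

The hypothesis \eqref{AB} is obtained by a suitable choice of the origin of time.

\begin{lem}
\label{lemtime}
Let $u$ be a damped wave on $\Omega$ with $\|u(0)\|_{L^2}\le R,$ where $R>0,$ and let $T,h>0.$ There exists $t_0\in[0,T]$ such that
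\begin{gather}
\label{resc}
U(t,x)=R^{-1}h^\frac N4u\big(t_0+ht,h^\frac12x\big),\qquad\wt F(t,x)=R^{-1}h^{1+\frac N4}F\big(t_0+ht,h^\frac12x\big)
\end{gather}
satisfy $\|U(t)\|_{L^2}\le1$ and \eqref{AB}, with $Q_\tau$ replaced by $(0,\tau)\times h^{-1/2}\Omega,$ where
\begin{gather}
\label{ABval}
A=\left(\frac{R^{1-m}}{\nu Th^n}\right)^\frac1q,\qquad B=\frac{\Lambda h^{1+n}}{R^{1-m}}A^m.
\end{gather}
\end{lem}

\begin{proof*}
By \eqref{dw2}, $\|u(t)\|_{L^2}\le R$ and $\int_0^\infty\|u\|_{L^q}^q\le\frac{R^2}{2\nu}.$ The continuous function $t\mapsto\int_0^t\|u\|_{L^q}^q-\frac{R^2t}{\nu T}$ vanishes at $0$ and is negative for $t\ge T.$ It therefore attains its maximum over $[0,\infty)$ at some $t_0\in[0,T],$ and
\begin{gather*}
\int_{t_0}^{t_0+h\tau}\|u\|_{L^q}^q\le\frac{R^2h\tau}{\nu T},\quad\text{for all }\tau>0.
\end{gather*}
After the change of variables, this is the first bound in \eqref{AB}. The second one follows from $|\wt F|\le\Lambda h^{1+n}R^{-(1-m)}|U|^m$ and $\frac1{q'}=\frac mq.$
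\end{proof*}

\begin{vproof}{of Theorem~\ref{thmdw}.}
Let $R>0$ with $\|u(0)\|_{L^2}\le R.$ With $c_0$ given by Corollary~\ref{corsmall}, we choose
\begin{gather*}
h=\min\left\{\left(\frac{c_0R^{1-m}}\Lambda\right)^\frac1{1+n},\frac{c_0^2}{4[V]}\right\},\qquad T=T(R)=\frac{R^{1-m}}{\nu c_0^qh^n},
\end{gather*}
where the second term of the minimum is omitted if $[V]=0.$ In Lemma~\ref{lemtime} we then have $A=c_0$ and $B\le c_0.$ The function $U$ solves the equation with right-hand side $\wt F$ and potential $hV(t_0+ht,h^{1/2}x),$ for which we may take
\begin{gather*}
\eta=h[V]+(h[V])^{1-\frac N{2p_V}}\le c_0.
\end{gather*}
By Corollary~\ref{corsmall}, $\|u(T)\|_{L^2}\le\|u(t_0)\|_{L^2}\le\frac R2.$ Furthermore,
\begin{gather*}
T(R)\le\frac C\nu\Big(\Lambda^\frac n{1+n}R^\frac1d+[V]^nR^{1-m}\Big).
\end{gather*}
A forward time translate of a damped wave is a damped wave, so we can repeat the argument with $\frac R2,$ $\frac R4,$ and so on. Thus $u(t)=0$ for $t\ge\sum_{j\ge0}T(2^{-j}R),$ and summing the two geometric series gives the result.
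\end{vproof}

\begin{vproof}{of Theorem~\ref{thmmain}.}
Property~\ref{thmmain1} follows from Proposition~\ref{propdw} and Theorem~\ref{thmdw}. For Property~\ref{thmmain2}, we may assume that $T_0>0.$ Let $t_j=(1-2^{-j})T_0.$ We show by induction that
\begin{gather}
\label{ind}
\|u(t_j)\|_{L^2}\le2^d\eps_\star(T_0-t_j)^d.
\end{gather}
This is true for $j=0.$ Assume \eqref{ind}, and let $\wt u$ be the weak solution with right-hand side $0$ and $\wt u(t_j)=u(t_j).$ We have $d(1-m)=1+n$ and $[V]T_0\le1.$ So by Property~\ref{thmmain1}, $\wt u$ vanishes within a time $C\big(\eps_\star^{1/d}+\eps_\star^{1-m}\big)(T_0-t_j),$ where $C=C(N,m,p_V,a).$ If $\eps_\star$ is small then $\wt u(t_{j+1})=0,$ and \eqref{contr} gives
\begin{gather*}
\|u(t_{j+1})\|_{L^2}\le\int_{t_j}^{t_{j+1}}\|f\|_{L^2}\le\eps_\star(T_0-t_j)^d=2^d\eps_\star(T_0-t_{j+1})^d.
\end{gather*}
Letting $j\to\infty$ in \eqref{ind}, we get $u(T_0)=0.$ By \eqref{contr}, $u(t)=0$ for all $t\ge T_0.$
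\end{vproof}

\begin{vproof}{of Theorem~\ref{thmtorus}.}
We may assume that $s\le1.$ Here the constants may depend on $\T,$ $m,$ $\nu,$ $\Lambda,$ $\|V\|_{L^\infty},$ $s$ and $\sup_t\|u(t)\|_{H^s},$ so they are unaffected by a forward translation in time. By \eqref{dw2}, $\|u(t)\|_{L^q}\to0$ along a sequence of times. Since $H^s(\T)$ is compactly embedded in $L^2(\T)$ and the mass is nonincreasing, $\|u(t)\|_{L^2}\to0$ as $t\to\infty.$ For $R\in(0,1),$ define $h,$ $T$ and $L$ by
\begin{gather*}
h^{n+\frac12}=R^{1-m},\qquad T=h^\frac14,\qquad L=R^{-\frac2s}.
\end{gather*}
As $T$ is a positive power of $R,$ the iteration used for Theorem~\ref{thmdw} reduces the theorem to the following claim: if $R$ is small enough and $\|u(0)\|_{L^2}\le R,$ then $\|u(T)\|_{L^2}\le\frac R2.$ Let $t_0$ be given by Lemma~\ref{lemtime}. By \eqref{ABval}, $A\le Ch^{1/(4q)}$ and $B\le Ch^{1/2}.$

\medskip\noindent
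\textbf{Step~1:} Transfer to $\R^N.$
\\
Let $\rho_L=L^N\rho(L\,\cdot)$ be a standard nonnegative mollifier and let $v=\rho_L\star u,$ seen as a periodic function. For all $t\ge0,$ with norms on $\T,$
\begin{gather}
\label{moll}
\|v(t)\|_{L^2}\le R,\qquad\|v(t)\|_{H^1}\le CLR,\qquad\|u(t)-v(t)\|_{L^2}\le CL^{-s}=CR^2.
\end{gather}
Fix a real $\chi_0\in\Dr(B(0,2))$ equal to $1$ on $B(0,1),$ and for $L$ large set
\begin{gather*}
\chi(x)=\chi_0\Big(\frac xL\Big)\Big(\sum_{y\in\Gamma}\chi_0\Big(\frac{x+y}L\Big)^2\Big)^{-\frac12}.
\end{gather*}
Then $\sum_{y\in\Gamma}\chi(x+y)^2=1,$ so multiplication by $\chi$ is an isometry from $L^2(\T)$ into $L^2(\R^N).$ Also $|\nabla^j\chi|\le CL^{-N/2-j}$ for $j\le2.$ Hence, for periodic $w$ and $1\le b\le\infty,$
\begin{gather}
\label{chi1}
\|\chi w\|_{L^b(\R^N)}\le CL^{\frac Nb-\frac N2}\|w\|_{L^b(\T)},\\
\label{chi2}
\|\Delta(\chi w)-\chi\Delta w\|_{L^2(\R^N)}\le CL^{-1}\|w\|_{H^1(\T)}.
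\end{gather}
Since $V$ is bounded, \eqref{moll} and \eqref{chi2} show that
\begin{gather*}
(\vi\partial_t+\Delta)(\chi v)=\chi\,(\rho_L\star F)+G,\qquad\|G(t)\|_{L^2(\R^N)}\le CR.
\end{gather*}
Let $W$ be obtained from $\chi v$ by the scaling \eqref{resc}. Convolution with $\rho_L$ does not increase the Lebesgue norms. So, by Lemma~\ref{lemtime} and \eqref{chi1}, $W$ satisfies the hypotheses of Proposition~\ref{propfree}, without potential, with the constants $\big(CL^{N\beta/2}A,\ CL^{-N\beta/2}B,\ Ch\big).$ Taking $\sigma=L^{-N/2},$ we get
\begin{gather}
\label{tor1}
\|W(0)-\Av_1W\|_{L^2}\le C\Big(A+BL^\frac{\alpha\beta N}2+L^{-\frac{N\delta}2}+h\Big).
\end{gather}
By Theorem~\ref{thmCZ}, we may fix $\alpha=\alpha(N,m,s)$ so small that the right-hand side tends to $0$ with $R.$

\medskip\noindent
\textbf{Step~2:} Conclusion.
\\
Let $\wt v(t)=e^{\vi t\Delta}v(t_0)$ be the free evolution on $\T.$ By Duhamel's formula, \eqref{moll} and \eqref{chi2},
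\begin{gather*}
\|e^{\vi t\Delta}(\chi v(t_0))-\chi\wt v(t)\|_{L^2(\R^N)}\le CRt.
\end{gather*}
It follows that
\begin{gather*}
|(\Av_1W,W(0))|\le Ch+\frac1{hR^2}\int_0^h\!\!\int_\T|v(t_0+t)||\wt v(t)|\,\d x\,\d t.
\end{gather*}
We rescale both factors as in \eqref{resc} and apply \eqref{holder} on $(0,1)\times h^{-1/2}\T.$ Apart from the factor $R^{-1},$ this scaling preserves the space-time $L^p$-norm. By \eqref{strT} and \eqref{moll}, $R^{-1}\|\wt v\|_{L^p((0,h)\times\T)}\le C(\eps)L^\eps$ for any $\eps\in(0,1).$ Therefore,
\begin{gather}
\label{tor2}
|(\Av_1W,W(0))|\le Ch+C(\eps)A^\vartheta L^\eps,
\end{gather}
which tends to $0$ with $R$ if $\eps$ is fixed small enough. Since $\|W(0)\|_{L^2}\le1,$ the sum of the left-hand sides of \eqref{tor1} and \eqref{tor2} bounds $\|W(0)\|_{L^2}^2.$ So for $R$ small, by \eqref{moll},
\begin{gather*}
\|u(T)\|_{L^2}\le\|u(t_0)\|_{L^2}\le R\|W(0)\|_{L^2}+CR^2\le\frac R2.
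\end{gather*}
This proves the claim.
\end{vproof}

\begin{vproof}{of Corollary~\ref{cortorus}.}
The second statement follows from Proposition~\ref{propdw} and Theorem~\ref{thmtorus}. For the first one, we may assume that $s<1.$ The solutions with $H^1$ data are damped waves with $\nu=\Lambda=\mu.$ So are their limits in $C([0,T];L^2(\T)),$ where for $m=0$ we take a weak$\star$ limit of the right-hand sides. The flow is a contraction and commutes with translations, so
\begin{gather*}
\|u(t,\cdot+y)-u(t)\|_{L^2}\le\|u_0(\cdot+y)-u_0\|_{L^2},\quad\text{for all } y\in\R^N.
\end{gather*}
Squaring and integrating against $|y|^{-N-2s}\d y,$ we see that $u$ is bounded in $H^s(\T).$ Theorem~\ref{thmtorus} then applies.
\end{vproof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{B20} P.~B\'egout. Finite time extinction for a damped nonlinear Schr\"odinger equation in the whole space. \emph{Electron. J. Differential Equations}, 2020. arXiv:2005.01471.

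\bibitem{BD20} P.~B\'egout and J.~I. D\'iaz. Finite time extinction for the strongly damped nonlinear Schr\"odinger equation in bounded domains. \emph{J. Differential Equations}, 268:4029--4058, 2020.

\bibitem{BD22} P.~B\'egout and J.~I. D\'iaz. Finite time extinction for a class of damped Schr\"odinger equations with a singular saturated nonlinearity. \emph{J. Differential Equations}, 308:252--285, 2022.

\bibitem{BD23} P.~B\'egout and J.~I. D\'iaz. Finite time extinction for a critically damped Schr\"odinger equation with a sublinear nonlinearity. \emph{Adv. Differential Equations}, 28:311--340, 2023. arXiv:2210.04493.

\bibitem{BD24} P.~B\'egout and J.~I. D\'iaz. Strong stabilization of damped nonlinear Schr\"odinger equation with saturation on unbounded domains. \emph{J. Math. Anal. Appl.}, 538, 2024.

\bibitem{BD26} P.~B\'egout and J.~I. D\'iaz. Damped nonlinear Ginzburg--Landau equation with saturation. Part~II. Strong stabilization. arXiv:2604.14743, 2026.

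\bibitem{BV} P.~B\'egout and A.~Vargas. Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation. \emph{Trans. Amer. Math. Soc.}, 359:5257--5282, 2007.

\bibitem{BoD} J.~Bourgain and C.~Demeter. The proof of the $l^2$ decoupling conjecture. \emph{Ann. of Math. (2)}, 182:351--389, 2015.

\bibitem{CG} R.~Carles and C.~Gallo. Finite time extinction by nonlinear damping for the Schr\"odinger equation. \emph{Comm. Partial Differential Equations}, 36:961--975, 2011.

\bibitem{CO} R.~Carles and T.~Ozawa. Finite time extinction for nonlinear Schr\"odinger equation in 1D and 2D. \emph{Comm. Partial Differential Equations}, 40:897--917, 2015.

\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang. On Falconer's distance set problem in the plane. \emph{Invent. Math.}, 219:779--830, 2020.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

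\bibitem{Mat} P.~Mattila. \emph{Fourier analysis and Hausdorff dimension}. Cambridge University Press, 2015.

\bibitem{OAI} OpenAI. Local smoothing for the Euclidean wave equation. Preprint, October 25, 2026. \url{https://github.com/openai/math}.

\bibitem{Tao99} T.~Tao. The Bochner--Riesz conjecture implies the restriction conjecture. \emph{Duke Math. J.}, 96:363--375, 1999.

\bibitem{Tao03} T.~Tao. A sharp bilinear restriction estimate for paraboloids. \emph{Geom. Funct. Anal.}, 13:1359--1384, 2003.

\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega. A bilinear approach to the restriction and Kakeya conjectures. \emph{J. Amer. Math. Soc.}, 11:967--1000, 1998.

\bibitem{WW} H.~Wang and S.~Wu. Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities. arXiv:2411.08871, 2024.

\bibitem{XW} X.~Wang. OpenAI's proof of the local smoothing conjecture: a harmonic analytic perspective. arXiv:2611.30274, 2026.

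\bibitem{Wat} G.~N. Watson. \emph{A treatise on the theory of Bessel functions}. Cambridge University Press, second edition, 1944.

\end{thebibliography}

\end{document}
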